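\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cat}{Cat}

\title[Rotation Distance between Random Binary Trees]
{The Law of Large Numbers\\ and the Central Limit Theorem\\
for the Rotation Distance\\ between Random Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
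The rotation distance between two independent uniform binary trees with
$n$ nodes, or equivalently the distance between two random vertices of
the associahedron, is shown to be asymptotic to $cn$ for a computable
constant $c$. Its fluctuations around $cn$ are Gaussian, and their size is
$\sqrt n$ up to at most a logarithmic factor. The proofs rest on two-sided
additivity inequalities and on a law of large numbers for the defect of
additivity.
\end{abstract}

\maketitle

\section{Introduction}

The rotation distance between two binary trees with $n$ internal nodes,
introduced by Culik and Wood \cite{CW}, is the least number of rotations
that turn one tree into the other. By duality, it is the least number of
flips between two triangulations of a convex $(n+2)$-gon, i.e., the graph
distance on the associahedron.

Most of the work on this distance concerns the worst case. Sleator, Tarjan
and Thurston \cite{STT} proved that its maximum is $2n-6$ for large $n$,
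and Pournin \cite{Pou} extended this to all $n\ge 11$. Cleary and St.~John
\cite{CS} gave a linear time approximation within a factor of two. The
exact computation has recently been shown to be NP-hard by Dorfer
\cite{Dor}.

Much less is known about typical pairs. Let $D_n$ be the distance between
two independent uniform triangulations of the $(n+2)$-gon. Cleary,
Rechnitzer and Wong \cite{CRW} found that such triangulations share about
$(16/\pi-5)n$ diagonals. This confines the limit points of $\E D_n/n$ to
the interval $[0.907,1.815]$. They also showed that cutting along the
common diagonals leaves a large component, so that $D_n$ does not reduce to
a sum of small contributions. For a restricted version of the distance,
which can be computed efficiently, the distribution was studied by Cleary
and Nadeem \cite{CN}. Limit theorems for another statistic of two
independent Catalan structures, the loops of a meandric system, are due to
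F\'eray and Th\'evenin \cite{FT} and to Janson and Th\'evenin \cite{JT}.
For the rotation distance itself we know of no earlier limit theorem, not
even the convergence of $\E D_n/n$.

In the present paper we determine the limit law of $D_n$.
Theorem~\ref{th:LLN} gives a constant $c$ such that
\begin{equation}\label{eq:introLLN}
 D_n/n\to c ,
\end{equation}
and Theorem~\ref{th:CLT}, our main result, states that
\begin{equation}\label{eq:introCLT}
 \frac{D_n-cn}{\sqrt{\Var D_n}}\Longrightarrow \mathcal N(0,1).
\end{equation}

Let us describe the method. When the polygon is cut in two, the distance is
additive up to a defect that is bounded by the size of the interface. This
is enough for \eqref{eq:introLLN}, much as in the theory of Euclidean
optimization problems \cite{Yuk}. It is not enough for
\eqref{eq:introCLT}, since the interface has size of order $\sqrt n$, which
is the order of the fluctuations. The main step is therefore to identify
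the defect: up to $o(\sqrt n)$, it is a deterministic multiple of the size
of the interface (Theorem~\ref{th:surface}). To prove this we cover almost
all of the interface by pieces that are attached to the rest of the polygon
by unusually few diagonals, and we show that such pieces can be removed one
by one (Lemma~\ref{lem:band}). Covering by good pieces is a device known
from proofs of the subadditive ergodic theorem \cite{Ste}. The last step,
from approximate additivity to normality, is in the spirit of \cite{Pit}.

The paper has four more sections. Section~\ref{sect:model} introduces the
model and its infinite volume version. The results are stated in
Section~\ref{sect:results} and proved in Section~\ref{sect:proofs}.
Section~\ref{sect:constant} gives bounds on $c$ and a fast algorithm that
is asymptotically optimal on random pairs.

\section{Model and Notations}\label{sect:model}

\subsection{Triangulations and Flips}

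A \emph{polygon} is a finite cyclically ordered set of vertices. A
\emph{chord} is a pair of vertices; it is either a side or a diagonal. A
\emph{triangulation} is a maximal set of noncrossing chords, and the
\emph{fan} at a vertex is the triangulation whose diagonals all end at that
vertex. A \emph{flip} replaces the diagonal of a quadrilateral formed by
two triangles with its other diagonal. We write $d(t,s)$ for the least
number of flips leading from $t$ to $s$. An $(n+2)$-gon has
$\Cat_n=\frac1{n+1}\binom{2n}{n}$ triangulations; this includes the trivial
case $n=0$.

In the \emph{uniform model}, $T$ and $T'$ are independent uniform
triangulations of the $(n+2)$-gon, and $D_n=d(T,T')$.

\begin{definition}\label{def:proj}
Let $I$ be an arc, i.e., a proper subset of consecutive vertices, with its
linear order. A vertex $v\in I$ is \emph{exposed} in $I$ if $T$ has no
chord $\{u,w\}\subset I$ with $u<v<w$. Let $k(I)$ be the number of exposed
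vertices. Add a new vertex $*$, and let $T_I$ be the triangulation of
$I\cup\{*\}$ formed by the chords of $T$ inside $I$ and the chords from $*$
to the exposed vertices. We set
\[
 F(I)=d(T_I,T'_I).
\]
\end{definition}

Consecutive exposed vertices are joined by a chord of $T$. If $I$ contains
all the vertices but one, then $F(I)=D_n$.

\begin{notation}
A prime marks the objects associated with $T'$. The letter $C$ stands for
absolute constants, and $\|\cdot\|_p$ for the $L^p$ norm of a random
variable.
\end{notation}

\subsection{The Infinite Model}

Let $(\xi_v)_{v\in\Z}$ be independent with $\Pb(\xi_v=j)=2^{-j-1}$,
$j\ge0$. Let $S_0=0$ and $S_v-S_{v-1}=1-\xi_v$. These increments have mean
$0$ and variance $2$. For $u<w$ we put
\[
 \{u,w\}\in T\quad\Longleftrightarrow\quad
 S_w\le S_u+1\ \text{ and }\ S_x>S_u\ \text{ for all }u<x<w .
\]
This is the usual stack encoding of a triangulation. The vertex $v$ is
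joined to the top of a stack. It then removes the top element $\xi_v$
times, and is joined to each element that it uncovers. Finally it is put on
the stack, at height $S_v$. Every removal creates one triangle.

In the \emph{infinite model}, $T$ and $T'$ are built from two independent
sequences $\xi$ and $\xi'$. Definition~\ref{def:proj} applies to every
finite interval $I=[a,b]\subset\Z$, and $T_I$ depends only on
$\xi_{a+1},\dots,\xi_b$. Hence disjoint intervals are independent.

\section{Main Results}\label{sect:results}

\begin{theorem}[law of large numbers]\label{th:LLN}
There is a constant $c$ such that
\[
 \|D_n-cn\|_4=o(\sqrt n\log n).
\]
In particular $D_n/n\to c$ in $L^4$, and almost surely under any coupling.
\end{theorem}

\begin{theorem}[central limit theorem]\label{th:CLT}
The variance $v_n=\Var D_n$ satisfies
\[
 \liminf_{n\to\infty}\frac{v_n}{n}>0,\qquad v_n=o(n\log^2n),\qquad
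 \frac{v_{\lfloor\theta n\rfloor}}{v_n}\to\theta\quad(0<\theta\le1).
\]
Moreover, $\E D_n=cn+o(\sqrt{v_n})$, and $(D_n-cn)/\sqrt{v_n}$ converges in
distribution to the standard normal law.
\end{theorem}

Both theorems are deduced from the following statement. It says that $F$
becomes additive at the scale of the fluctuations once a boundary term is
added to it.

\begin{theorem}[law of the interface]\label{th:surface}
There is a constant $\gamma$ such that, in the infinite model, the
functional
\[
 G(I)=F(I)+\gamma\bigl(k(I)+k'(I)\bigr)
\]
satisfies
\begin{equation}\label{eq:additive}
 \|G(I_1\cup I_2)-G(I_1)-G(I_2)\|_4=o(\sqrt m),\qquad m\to\infty,
\end{equation}
uniformly over adjacent intervals $I_1,I_2$ with at most $m$ vertices each.
\end{theorem}

\begin{remark}
The constant $c$ is computable (Proposition~\ref{prop:constant}), but we
have no closed formula for it. We do not prove that the slowly varying
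sequence $v_n/n$ converges.
\end{remark}

\section{Proofs}\label{sect:proofs}

\subsection{Subadditive Inequalities}

We use the contractions of \cite{STT,Pou}. Divide a polygon into arcs,
contract each arc to one vertex, discard loops and merge parallel chords.
The image of a triangulation is a triangulation. A flip \emph{survives} the
contraction if its four vertices lie in four different arcs, and then its
image is a flip. Otherwise it leaves the image unchanged. For example,
$T_I$ is obtained from $T$ by contracting the complement of $I$.

The first lemma goes back to \cite{STT}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A triangulation of an $(h+3)$-gon is within $h$ flips of the fan
at any vertex. Moreover, $|t\setminus s|\le d(t,s)\le2|t\setminus s|$.
\item[(b)] Let $t$ and $s$ share a chord $\{x,y\}$. Then $d(t,s)$ is the
sum of the distances on the two sides of this chord. Every path from $t$ to
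$s$ contains at least $d(t,s)$ flips that neither create nor remove
$\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Until the fan is reached, some flip raises the degree of the chosen
vertex. For the upper bound on $d(t,s)$, pass through a fan in each face of
$t\cap s$. The lower bound holds because a flip changes one diagonal.

(b) For each side of the chord, contract into $x$ the vertices lying
strictly on the other side. A flip survives only if three of its vertices
lie on the retained side and differ from $x$. So no flip survives both
contractions. A flip that creates or removes $\{x,y\}$ survives neither.
Thus the remaining flips are at least as many as the sum of the two
distances. This sum is attained by treating the sides separately.
\end{proof}

Let $I=I_1\cup I_2$, where the arc $I_2$ follows $I_1$. The \emph{join}
$\widehat T_I$ is the triangulation of $I\cup\{*\}$ that contains $T_{I_1}$
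and $T_{I_2}$. Let $\{u^*,w^*\}$ be the outermost chord of $T$ with
$u^*\in I_1$ and $w^*\in I_2$. A vertex is \emph{hidden} if it is exposed in
$I_1$ or in $I_2$ and lies strictly between $u^*$ and $w^*$. The number of
hidden vertices is
\begin{equation}\label{eq:h}
 h=k(I_1)+k(I_2)-k(I).
\end{equation}
Together with $u^*,w^*,*$ they form an $(h+3)$-gon $Q$. The triangulations
$T_I$ and $\widehat T_I$ agree outside $Q$, and on $Q$ the join is the fan
at $*$. Hence
\begin{equation}\label{eq:join}
 d(T_I,\widehat T_I)\le h,\qquad
 d(\widehat T_I,\widehat T'_I)=F(I_1)+F(I_2),
\end{equation}
by the two parts of Lemma~\ref{lem:basic}.

\begin{proposition}\label{prop:sub}
In both models,
\begin{equation}\label{eq:sub}
 0\le F(I)-F(I_1)-F(I_2)\le h+h' .
\end{equation}
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:join}. For the lower bound, take a
shortest path from $T_I$ to $T'_I$ and contract the complement of $I_j$. A
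flip survives only if three of its vertices lie in $I_j$, and this cannot
happen for both $j=1$ and $j=2$.
\end{proof}

\subsection{The Law of an Arc}

\begin{lemma}\label{lem:law}
In the infinite model, let $I=[a,b]$ have $m\ge2$ vertices.
\begin{enumerate}
\item[(a)] If $t$ is a triangulation of $I\cup\{*\}$ in which $*$ has
degree $k$, then $\Pb(T_I=t)=k\,2^{k+1-2m}$.
\item[(b)] $\E(S_b-S_a\mid T_I)=0$.
\item[(c)] $\|k(I)\|_8\le C\sqrt m$ and
$\|k(I)-(S_a+S_b-2\min_IS)\|_2\le Cm^{1/4}$.
\item[(d)] The expected number of chords of $T$ with exactly one end in $I$
is at most $C\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=z_1<\dots<z_k=b$ be the neighbours of $*$ in $t$. Let $n_v$ be the
number of chords $\{u,v\}\in t$ with $a\le u\le v-2$, so that
$\sum_vn_v=m-k$. The event $T_I=t$ requires $\xi_v=n_v$ at the vertices
other than the $z_i$, and $\xi_{z_{i+1}}=n_{z_{i+1}}+\eta_i$ with
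$\eta_i\ge0$.

If $\eta_{i-1}=0$, then $z_i$ is put on top of $z_{i-1}$. In this case
$\eta_i\ge1$ would join $z_{i+1}$ to $z_{i-1}$, which is forbidden. There is
no other constraint. Thus, for some $j\in\{0,\dots,k-1\}$, we have
$\eta_i\ge1$ for $i\le j$ and $\eta_i=0$ for $i>j$. Since
$\Pb(\xi_v>n_v)=\Pb(\xi_v=n_v)$, each value of $j$ has probability
$2^{-(m-k)-(m-1)}$. This proves (a).

Given $T_I$, the index $j$ is therefore uniform. Given also $j$, the
variables $\eta_i-1$, $i\le j$, are independent copies of $\xi_0$. The
minimum of $S$ on $I$ is attained at $z_{j+1}$, and
\[
 S_a-\min_IS=\sum_{i\le j}(\eta_i-1),\qquad S_b-\min_IS=k-1-j .
\]
Both quantities have conditional mean $(k-1)/2$, which gives (b). The
second identity and Doob's inequality give
$\|k-1\|_8\le C\|S_b-\min_IS\|_8\le C\sqrt m$. The sum of the two
quantities differs from $k-1$ by a centered variable of conditional
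variance at most $2k$. This proves (c).

Taking $k=2$ in (a), we obtain
\begin{equation}\label{eq:chord}
 p_l:=\Pb(\{0,l\}\in T)=\Cat_{l-1}4^{1-l}\le Cl^{-3/2}.
\end{equation}
At most $2\min(l,m)$ chords of length $l$ have exactly one end in $I$.
Summing over $l$ gives (d).
\end{proof}

\begin{lemma}\label{lem:density}
In the uniform model, let $I$ have $m\ge2$ vertices and put $r=n+2-m$.
\begin{enumerate}
\item[(a)] The law of $T_I$ has a density $\varphi_{n,m}(k(I))$ with
respect to its law in the infinite model. It satisfies
$\varphi_{n,m}\le C(n/r)^{3/2}$. If $r/n\to\delta>0$, then
\[
 \varphi_{n,m}(k)=\delta^{-3/2}e^{-k^2/(4\delta n)}+o(1)
\]
uniformly for $k=O(\sqrt n)$.
\item[(b)] $\E k(I)\le C\sqrt{\min(m,r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $T_I$, it remains to triangulate the polygon formed by the $k$
exposed vertices and the $r$ outer vertices, using no diagonal between
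exposed vertices. Each of the $k-1$ sides between exposed vertices lies in
a triangle with an outer apex. These triangles leave $k$ polygons that are
triangulated freely, with $r-1$ triangles in total. With $q=2r+k-2$, the
number of possibilities is
\[
 \sum_{j_1+\dots+j_k=r-1}\Cat_{j_1}\cdots\Cat_{j_k}=\frac kq\binom q{r-1}.
\]
Dividing by $\Cat_n$ and by the probability in Lemma~\ref{lem:law}(a), we
find
\[
 \varphi_{n,m}(k)=\frac{2\cdot4^n}{q\Cat_n}\,2^{-q}\binom q{r-1}.
\]
Both assertions follow from Stirling's formula.

(b) Every exposed vertex has a neighbour outside $I$. A chord of cyclic
length $l\le n/2+1$ is present with probability
$\Cat_{l-1}\Cat_{n+1-l}/\Cat_n\le Cl^{-3/2}$. At most $2\min(l,m,r)$ such
chords have exactly one end in $I$. It remains to sum over $l$.
\end{proof}

\subsection{Removal of a Band}

Lemma~\ref{lem:basic}(b) splits the distance along a chord common to both
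triangulations. We need to split it along a quadrilateral that has two
sides in $t$ and the other two in $s$.

\begin{definition}
Let $A=[a_1,a_2]$ and $B=[b_1,b_2]$ be disjoint arcs, in the cyclic order
$a_1,a_2,b_1,b_2$. We require $a_1\ne a_2$ and allow $b_1=b_2$. The arcs
form a \emph{band} for $(t,s)$ if $t$ contains $\{a_2,b_1\}$ and
$\{b_2,a_1\}$, while $s$ contains $\{a_1,a_2\}$ and, if $b_1\neq b_2$, also
$\{b_1,b_2\}$.

The \emph{inner polygon} is $A\cup B$. On it, $t^{\ins}$ is the restriction
of $t$, and $s^{\ins}$ is the triangulation that contains $\{a_2,b_2\}$ and
the restrictions of $s$ to $A$ and to $B$.

The \emph{outer polygon} is obtained by deleting the vertices strictly
inside $A$ and $B$. On it, $s^{\out}$ is the restriction of $s$, and
$t^{\out}$ is the triangulation that contains $\{a_2,b_2\}$ and agrees with
$t$ outside the inner polygon.
\end{definition}

\begin{lemma}\label{lem:band}
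Put $d^{\ins}=d(t^{\ins},s^{\ins})$ and $d^{\out}=d(t^{\out},s^{\out})$.
Then
\[
 d^{\ins}+d^{\out}-3\le d(t,s)\le d^{\ins}+d^{\out}.
\]
\end{lemma}

\begin{proof}
For the upper bound, flip first in the inner polygon and then in the outer
one.

For the lower bound, consider the half-open arcs
\[
 X_1=[a_1,a_2),\quad X_2=[a_2,b_1),\quad X_3=[b_1,b_2),\quad
 X_4=[b_2,a_1).
\]
The inner contraction sends $X_2$ to $a_2$ and $X_4$ to $b_2$. It maps $t$
to $t^{\ins}$, and it maps $s$ to within one flip of $s^{\ins}$. The outer
contraction sends $X_1$ to $a_1$ and $X_3$ to $b_1$. It maps $s$ to
$s^{\out}$, and it maps $t$ to within one flip of $t^{\out}$.

Take a shortest path from $t$ to $s$. Call a flip \emph{central} if it
survives both contractions. Such a flip has one vertex in each $X_i$, so
its inner image creates or removes the chord $\{a_2,b_2\}$. Let $N_1$ be
the number of noncentral flips that survive the inner contraction, and
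$N_2$ the number of all flips that survive the outer one. Then
$N_1+N_2\le d(t,s)$ and $d^{\out}\le N_2+1$.

It remains to show that $d^{\ins}\le N_1+2$. Complete the inner image of
the path by at most one flip, so that it ends at $s^{\ins}$. If there is no
central flip, we are done. Otherwise, the inner image contains
$\{a_2,b_2\}$ just before or just after the first central flip, and so does
$s^{\ins}$. By Lemma~\ref{lem:basic}(b), the central flips from that moment
on need not be counted. The bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:surface}}

By translation invariance we may assume that $I_1$ ends at $0$ and $I_2$
starts at $1$. Write $I=I_1\cup I_2$, $t=T_I$ and $\hat t=\widehat T_I$.
Let $s$ be either $T'_I$ or $\widehat T'_I$, and put
\[
 Z=d(t,s)-d(\hat t,s).
\]
We shall find a constant $\gamma$, the same for both choices of $s$, such
that
\begin{equation}\label{eq:claim}
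 (Z-\gamma h)/\sqrt m\to0\quad\text{in probability},
\end{equation}
uniformly in $I_1$ and $I_2$.

\subsubsection*{Step 1: coordinates along the interface}
For each $v$, write $\xi_v$ letters $\mathsf D$ followed by one letter
$\mathsf U$, and identify this $\mathsf U$ with the vertex $v$. On each side
of the vertex $0$ the letters are independent and fair. Decomposing at
first passage times, we write the whole word as
\[
 \cdots\,\mathsf U\,L_1\,\mathsf U\,L_0\,\mathsf U\ \big|\
 R_0\,\mathsf D\,R_1\,\mathsf D\,\cdots
\]
Here the $L_l$ and $R_l$ are i.i.d.\ Dyck words, possibly empty. The length
of such a word plus one is distributed as the hitting time of $-1$ by a
simple random walk.

The displayed letters $\mathsf U$ are the vertices $0=u_0>u_1>\cdots$ that
are on the stack at time $0$. Let $w_l$ be the first vertex after
$R_0\mathsf D\cdots R_{l-1}\mathsf D$, so that $1=w_0\le w_1\le\cdots$. The
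\emph{ground vertices} of $R_l$ are the first letters of its prime factors.
Their numbers $g_l$ are i.i.d.\ geometric variables of mean $1$. The
positive neighbours of $u_l$ are the ground vertices of $R_l$ and
$w_{l+1}$, and the first of them is $w_l$.

Let $\ell$ be the largest $l$ with $u_l\in I_1$ and $w_l\in I_2$. Then
$u^*=u_\ell$. The hidden vertices are $u_0,\dots,u_{\ell-1}$, the ground
vertices of $R_0,\dots,R_{\ell-1}$, and some of those of $R_\ell$. Thus
\begin{equation}\label{eq:hl}
 0\le h-\sum_{l<\ell}(1+g_l)\le g_\ell .
\end{equation}
Since $\ell\le k(I_1)$, Lemma~\ref{lem:law}(c) gives
\begin{equation}\label{eq:ltight}
 \Pb(\ell>M\sqrt m)\le C/M .
\end{equation}

\subsubsection*{Step 2: fast segments}
Fix $\eps\in(0,1)$. To a segment of indices $\Sigma=[i,j)$ we attach the
arcs $A_\Sigma=[u_j,u_i]$ and $B_\Sigma=[w_i,w_j]$. Call $\Sigma$
\emph{fast} if
\[
 \sum_{l\in\Sigma}\bigl(|L_l|+|R_l|+2\bigr)\le\eps^2|\Sigma|^2 .
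\]
A fast segment satisfies
\begin{equation}\label{eq:fast}
 |\Sigma|\ge\eps^{-2},\qquad |A_\Sigma|+|B_\Sigma|\le2\eps^2|\Sigma|^2 .
\end{equation}
The sum in the definition, divided by $|\Sigma|^2$, converges in law to a
positive stable variable of index $1/2$. This variable charges every
interval $(0,x)$. Hence all sufficiently long segments are fast with
probability at least some $p=p(\eps)>0$.

Divide the indices into consecutive \emph{blocks} of length $2^N$. In each
block, \emph{select} the maximal fast dyadic subsegments. They are
disjoint. Let $q_N$ be the expected fraction of a block that they leave
uncovered. The sequence $q_N$ is nonincreasing.

For $N'>N$, the uncovered fraction of a block of length $2^{N'}$ is zero if
the block is fast. Otherwise it is at most the average of the uncovered
fractions of its subblocks of length $2^N$. These fractions are i.i.d., so
the average tends to $q_N$ in $L^1$ as $N'\to\infty$. Consequently
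$\lim_{N'}q_{N'}\le(1-p)q_N$ for every $N$, and $q_N\to0$. We fix
$N=N(\eps)$ with $q_N\le\eps^2$.

Let $\mathcal S$ be the set of selected segments in the blocks contained in
$[0,\ell)$. The corresponding arcs lie in $I_1$ or in $I_2$ and have
disjoint interiors.

\subsubsection*{Step 3: localization}
For an interval $J$, let $x(J)$ be $k'(J)$ plus the number of chords of
$T'$ with exactly one end in $J$. Consider the arcs $J=A_\Sigma,B_\Sigma$
with $\Sigma\in\mathcal S$ and $|J|\ge2$. At most $x(J)$ diagonals of $s$
cross the chord that joins the ends of $J$.

Delete these diagonals for all such $J$, and insert the chords joining the
ends. Inside each $J$, complete the chords of $T'$ by the fan at the first
vertex of the polygon of exposed vertices. Complete the rest arbitrarily.
We obtain a triangulation $s^\circ$ whose restriction to $J$ is a function
of $T'_J$. By Lemma~\ref{lem:basic}(a),
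\begin{equation}\label{eq:scirc}
 d(s,s^\circ)\le2\sum_{\Sigma\in\mathcal S}
 \bigl(x(A_\Sigma)+x(B_\Sigma)\bigr).
\end{equation}

The triangulation $t$ contains $\{u_l,w_l\}$ for every $l\le\ell$. Hence
each pair $(A_\Sigma,B_\Sigma)$ is a band for $(t,s^\circ)$. The join
$\hat t$ connects $*$ to all these $u_l$ and $w_l$. Hence
$(A_\Sigma,\{*\})$ is a band for $(\hat t,s^\circ)$, and so is
$(B_\Sigma,\{*\})$ unless $B_\Sigma$ is a single vertex, in which case we
omit it. Let $y_\Sigma$ be the inner distance of the first band minus the
inner distances of the other two.

Removing one band does not affect the inner triangulations of the others.
So we may apply Lemma~\ref{lem:band} repeatedly, to $(t,s^\circ)$ and to
$(\hat t,s^\circ)$. In both cases we end with the same outer polygon and
the same triangulation $s^{\out}$. The two remaining triangulations
$t^{\out}$ and $\hat t^{\,\out}$ differ only in what is left of $Q$, and
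there the second one is the fan at $*$. Their distance is therefore at most
the number of hidden vertices that were not deleted. For
$\Sigma=[i,j)\in\mathcal S$, all the vertices $u_l$ and all the ground
vertices of $R_l$ with $l\in\Sigma$ are deleted, except $u_i$ and $w_i$.

Together with \eqref{eq:scirc}, this shows that on the event
$\ell\le M\sqrt m$
\begin{equation}\label{eq:local}
 \Bigl|Z-\sum_{\Sigma\in\mathcal S}y_\Sigma\Bigr|\le C\,\mathcal R,
\end{equation}
where
\[
 \mathcal R=\sum_{\Sigma\text{ selected}}
 \bigl(1+x(A_\Sigma)+x(B_\Sigma)\bigr)
 +\sum_{l\text{ uncovered}}(1+g_l)+2^N\max_l(1+g_l).
\]
Here $\Sigma$ and $l$ range over the blocks that meet $[0,M\sqrt m]$. The
last term accounts for the block containing $\ell$.

The selection depends only on $\xi$. By Lemma~\ref{lem:law}(c),(d) applied
to $\xi'$, and by \eqref{eq:fast}, each term of the first sum has
conditional expectation at most $C\eps|\Sigma|$ given $\xi$. By the Schwarz
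inequality, the second sum has expectation at most $C2^N\sqrt{q_N}$ per
block. The maximum has expectation $O(\log m)$. Therefore
\begin{equation}\label{eq:R}
 \E\mathcal R\le CM\eps\sqrt m+o(\sqrt m).
\end{equation}

\subsubsection*{Step 4: averaging}
For $\Sigma=[i,j)$, the chords of $T$ inside $A_\Sigma\cup B_\Sigma$ are
determined by the words $L_l,R_l$ with $l\in\Sigma$. So $y_\Sigma$ is a
function of these words and of the $\xi'_v$ with
$v\in(u_j,u_i]\cup(w_i,w_j]$. The sizes of these two sets are determined by
the same words, and disjoint segments give disjoint sets.

It follows that the sums $Y_1,Y_2,\dots$ of $y_\Sigma$ over the selected
segments of the successive blocks are i.i.d. By \eqref{eq:fast} they are
bounded. They do not depend on $I_1$, $I_2$ or $s$. Put
$\gamma_\eps=2^{-N-1}\E Y_1$. By the strong law of large numbers and
\eqref{eq:hl}, on the event $\ell\le M\sqrt m$ we have, in probability,
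\[
 \sum_{\Sigma\in\mathcal S}y_\Sigma=2\gamma_\eps\ell+o(\sqrt m),\qquad
 h=2\ell+o(\sqrt m).
\]
Combining this with \eqref{eq:ltight}, \eqref{eq:local} and \eqref{eq:R},
we get for all $\delta,M>0$
\begin{equation}\label{eq:final}
 \limsup_{m\to\infty}\ \sup_{I_1,I_2,s}
 \Pb\bigl(|Z-\gamma_\eps h|>\delta\sqrt m\bigr)
 \le\frac CM+\frac{CM\eps}{\delta}.
\end{equation}

Take $M=\eps^{-1/2}$. By \eqref{eq:join}, $|Z|\le h$. If $|I_1|=|I_2|=m$,
the stable limit of Step 2 shows that $h\ge\ell\ge\sqrt m$ with probability
bounded away from zero. Hence \eqref{eq:final} forces $\gamma_\eps$ to stay
bounded as $\eps\to0$. Let $\gamma$ be a limit point. Since $h/\sqrt m$ is
tight, \eqref{eq:claim} follows from \eqref{eq:final}.

\subsubsection*{Step 5: conclusion}
By \eqref{eq:join}, the defect $F(I)-F(I_1)-F(I_2)$ equals
\[
 \bigl[d(T_I,T'_I)-d(\widehat T_I,T'_I)\bigr]
 +\bigl[d(T'_I,\widehat T_I)-d(\widehat T'_I,\widehat T_I)\bigr].
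\]
Apply \eqref{eq:claim} to the first bracket, and to the second one with the
roles of $\xi$ and $\xi'$ exchanged. The defect is
$\gamma(h+h')+o(\sqrt m)$ in probability. By \eqref{eq:h}, this means that
$(G(I)-G(I_1)-G(I_2))/\sqrt m\to0$ in probability. This quantity is bounded
in $L^8$ by \eqref{eq:sub} and Lemma~\ref{lem:law}(c), so it tends to zero
in $L^4$. \qed

\subsection{Fluctuations in the Infinite Model}

Let $F_m$, $G_m$ and $k_m$ be the values of $F$, $G$ and $k$ on $[1,m]$ in
the infinite model. By \eqref{eq:sub} the sequence $\E F_m\le 2m$ is
superadditive, and we define
\begin{equation}\label{eq:c}
 c=\lim_{m\to\infty}\frac{\E F_m}m=\sup_m\frac{\E F_m}m .
\end{equation}
Put $\sigma_m^2=\Var G_m$.

\begin{proposition}\label{prop:moments}
\begin{enumerate}
\item[(a)] $\E G_m=cm+o(\sqrt m)$.
\item[(b)] $\sigma_m^2\ge(m-3)/256$ and $\sigma_m=o(\sqrt m\log m)$.
\item[(c)] $\sigma_j^2/\sigma_m^2\to\theta$ whenever $j/m\to\theta\in(0,1]$.
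\item[(d)] $\|G_m-\E G_m\|_4=O(\sigma_m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $e_m=\E G_m$. Then $e_m/m\to c$, and $e_{2m}-2e_m=o(\sqrt m)$ by
\eqref{eq:additive}. Hence
\[
 cm-e_m=\sum_{j\ge0}2^{-j-1}\bigl(e_{2^{j+1}m}-2e_{2^jm}\bigr)=o(\sqrt m).
\]

(b) Let $\nu$ be the number of chords $\{v,v+3\}\subset[1,m]$ common to $T$
and $T'$. They cut off quadrilaterals with disjoint interiors. By
\eqref{eq:chord}, $\E\nu=(m-3)/64$ for $m\ge3$. Condition on $T_{[1,m]}$
and $T'_{[1,m]}$, except for the diagonals of these quadrilaterals. By
Lemma~\ref{lem:law}(a) these diagonals are independent and uniform, and
they do not affect $k_m$ or $k'_m$. By Lemma~\ref{lem:basic}(b), $G_m$ is
then a constant plus a binomial variable with parameters $\nu$ and $1/2$.
So $\sigma_m^2\ge\E\nu/4$.

Independence and \eqref{eq:additive} give
\begin{equation}\label{eq:var}
 \sigma_{a+b}=\sqrt{\sigma_a^2+\sigma_b^2}+o(\sqrt{a+b}).
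\end{equation}
With $a=\lfloor m/2\rfloor$ and $b=m-a$, this yields
\[
 \sigma_m/\sqrt m\le\max\bigl(\sigma_a/\sqrt a,\ \sigma_b/\sqrt b\bigr)+o(1).
\]
Iterating $O(\log m)$ times proves the upper bound.

(c) By the lower bound in (b), the error in \eqref{eq:var} is
$o(\sigma_{a+b})$. Thus $\sigma_{Kj}^2\sim K\sigma_j^2$ for every fixed
integer $K$, and $\sigma_a\le(1+o(1))\sigma_{a+b}$. It remains to
approximate $\theta$ from both sides by rationals.

(d) Put $\kappa_m=\|G_m-\E G_m\|_4/\sigma_m$ and take $a,b$ as in (b). For
independent centered variables $X$ and $Y$ one has
\[
 \E(X+Y)^4=\E X^4+\E Y^4+6\,\E X^2\,\E Y^2 .
\]
Together with \eqref{eq:additive} and (c), this gives
\[
 \kappa_m^4\le\bigl(\tfrac12+o(1)\bigr)\max(\kappa_a,\kappa_b)^4+C .
\]
Hence $\kappa_m$ is bounded.
\end{proof}

\begin{proposition}\label{prop:joint}
The triple
$\bigl((G_m-cm)/\sigma_m,\ k_m/\sqrt m,\ k'_m/\sqrt m\bigr)$ converges in
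law. The first coordinate of the limit is standard normal and independent
of the other two.
\end{proposition}

\begin{proof}
Divide $[1,m]$ into $K$ intervals $J_i=[a_i,b_i]$ with
$j=\lfloor m/K\rfloor$ vertices each, and a remainder of fewer than $K$
vertices. For fixed $K$, Theorem~\ref{th:surface} and
Proposition~\ref{prop:moments} give
\[
 \frac{G_m-cm}{\sigma_m}
 -\frac1{\sqrt K}\sum_{i=1}^K\frac{G(J_i)-\E G_j}{\sigma_j}\to0
 \quad\text{in }L^2 .
\]
The same then holds for some $K=K(m)$ that tends to infinity slowly enough.

The vectors
\[
 \Bigl(\frac{G(J_i)-\E G_j}{\sigma_j},\
 \frac{S_{b_i}-S_{a_i-1}}{\sqrt{2j}},\
 \frac{S'_{b_i}-S'_{a_i-1}}{\sqrt{2j}}\Bigr),\qquad i=1,\dots,K,
\]
are i.i.d.\ and centered, and their fourth moments are bounded. The
variable $G(J_i)$ is a function of $(T_{J_i},T'_{J_i})$, and this pair is
independent of $(\xi_{a_i},\xi'_{a_i})$. By Lemma~\ref{lem:law}(b), the
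covariance matrix of each vector is therefore the identity.

By Lyapunov's theorem, the normalized partial sums of these vectors
converge to a three-dimensional Brownian motion in finite-dimensional
distributions. The rescaled walks are tight by Donsker's theorem. Hence
$(G_m-cm)/\sigma_m$ and the two rescaled walks converge jointly to a
standard normal variable and two Brownian paths, all independent. By
Lemma~\ref{lem:law}(c), $k_m/\sqrt m$ and $k'_m/\sqrt m$ are continuous
functionals of the rescaled walks, up to errors that tend to zero.
\end{proof}

\subsection{Proofs of Theorems \ref{th:LLN} and \ref{th:CLT}}

We return to the uniform model. Fix $\delta\in(0,1/2]$. Divide the vertices
into an arc $I$ with $m=\lfloor(1-\delta)n\rfloor$ vertices, an arc $J$
with $n+1-m$ vertices, and one last vertex. By Proposition~\ref{prop:sub},
\begin{equation}\label{eq:split}
 D_n-cn=\bigl(G(I)-c|I|\bigr)+\bigl(G(J)-c|J|\bigr)+\rho_n,
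\end{equation}
where $|\rho_n|\le C\bigl(k(I)+k'(I)+k(J)+k'(J)\bigr)$.

First take $\delta=1/2$. By Lemma~\ref{lem:density}(a), the law of each arc
has a bounded density with respect to the infinite model. So
Proposition~\ref{prop:moments} and Lemma~\ref{lem:law}(c) give
\begin{equation}\label{eq:fourth}
 \|D_n-cn\|_4=O(\sigma_n).
\end{equation}
By Proposition~\ref{prop:moments}(b), this proves the estimate of
Theorem~\ref{th:LLN}. The almost sure convergence follows from the
Borel--Cantelli lemma.

Now let $\delta$ be arbitrary, and let $f$ be bounded and continuous. By
Lemma~\ref{lem:density}(a),
\[
 \E f\Bigl(\frac{G(I)-cm}{\sigma_m}\Bigr)
 =\E\Bigl[f\Bigl(\frac{G_m-cm}{\sigma_m}\Bigr)
 \varphi_{n,m}(k_m)\,\varphi_{n,m}(k'_m)\Bigr],
\]
where the right-hand side is computed in the infinite model. The weights
are bounded, and they converge locally uniformly to continuous functions of
$k_m/\sqrt m$ and $k'_m/\sqrt m$. By Proposition~\ref{prop:joint}, the
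right-hand side tends to $\E f(\mathcal N)$ times a constant that does not
depend on $f$, where $\mathcal N$ is standard normal. The choice $f=1$
shows that this constant is $1$. By Proposition~\ref{prop:moments}(c), the
first term of \eqref{eq:split}, divided by $\sigma_n$, converges in law to
$\sqrt{1-\delta}\,\mathcal N$.

The density for the arc $J$ is bounded by an absolute constant. Hence, for
large $n$, the second term of \eqref{eq:split} has $L^1$ norm at most
$C\sqrt\delta\,\sigma_n$. By Lemma~\ref{lem:density}(b), also
$\E|\rho_n|\le C\sqrt{\delta n}\le C\sqrt\delta\,\sigma_n$. Letting
$\delta\to0$, we conclude that
\[
 (D_n-cn)/\sigma_n\Longrightarrow\mathcal N .
\]
By \eqref{eq:fourth} the first two moments converge as well. Thus
$\E D_n=cn+o(\sigma_n)$ and $v_n\sim\sigma_n^2$. Theorem~\ref{th:CLT} now
follows from Proposition~\ref{prop:moments}. \qed

\section{The Constant and an Algorithm}\label{sect:constant}

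\subsection{Bounds on the Constant}

\begin{proposition}\label{prop:constant}
For every $m\ge2$,
\[
 \frac{\E F_m}m\le c\le\frac{\E F_m+2\,\E k_m}m
 \le\frac{\E F_m}m+\frac C{\sqrt m}.
\]
In particular, $c$ is computable. Moreover,
\[
 6-\frac{16}\pi\le c\le12-\frac{32}\pi .
\]
\end{proposition}

\begin{proof}
The first inequality is \eqref{eq:c}. By \eqref{eq:h} and \eqref{eq:sub},
the functional $F+k+k'$ is subadditive, which gives the second. The third
is Lemma~\ref{lem:law}(c). By Lemma~\ref{lem:law}(a), the expectations are
explicit finite sums of rational numbers.

By \eqref{eq:chord}, the number of common diagonals per vertex tends in
expectation to $\sum_{l\ge2}p_l^2$. This is the constant $16/\pi-5$ of
\cite{CRW}. The last assertion now follows from Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Almost Shortest Paths}

On random pairs, the factor two of \cite{CS} can be replaced by $1+o(1)$.

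\begin{proposition}
There is a deterministic algorithm which, given two triangulations of the
$(n+2)$-gon, finds a flip sequence between them in time $O(n\log n)$. In
the uniform model, the length $\Lambda_n$ of this sequence satisfies
\[
 \E(\Lambda_n-D_n)\le\frac{Cn}{\sqrt{\log n}} .
\]
In particular, $\Lambda_n/D_n\to1$ in probability.
\end{proposition}

\begin{proof}
Put $m=\lceil\frac18\log_2n\rceil$. There are $O(\sqrt n)$ pairs of
triangulations of polygons with at most $m+1$ vertices. Shortest paths for
all of them can be tabulated by breadth-first search in time $O(n)$.

Call one vertex $*$ and divide the others into arcs $J_1,J_2,\dots$ with
$m$ vertices each, the last one possibly shorter. In each triangulation,
flip the polygon formed by $*$ and the exposed vertices of all the arcs
into the fan at $*$. Then connect the two results arc by arc, using the
table. By Lemma~\ref{lem:basic}(a) and Proposition~\ref{prop:sub},
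\[
 \sum_iF(J_i)\le D_n\le\Lambda_n\le\sum_i\bigl(F(J_i)+k(J_i)+k'(J_i)\bigr).
\]
By Lemma~\ref{lem:density}(b), the expected difference between the two ends
is at most $Cn/\sqrt m$. The last assertion follows from
Theorem~\ref{th:LLN}, since $c>0$.
\end{proof}

\end{document}
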